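\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathrm{U}(1)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}

\title{A direct construction of anomalous symmetries over manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
C.~Jones proved that for a finite group $G$, a cocycle $\omega\in Z^{3}(G,\T)$ and $n\ge 2$, there is an $\omega$-anomalous action of $G$ on $C(M)\otimes\K$ for some closed connected $n$-manifold $M$, with $H^{1}(M,\mathbb{Z})=0$ if $n\ge 4$. We give a short proof that uses no group extensions, crossed products or Morita equivalence. The two axioms of an anomalous action define an action of $G$ on a simply connected product of unitary and projective unitary groups, and it is enough to map $M$ equivariantly into this space. The resulting manifold is independent of $\omega$, and can be taken simply connected when $n\ge4$. We also recover the existence of anomalous actions on Roe coronas.
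\end{abstract}

\section{Introduction.}

A symmetry of a quantum system acts by automorphisms on its C*-algebra of observables. Sometimes the group law holds only up to inner automorphisms, and the unitaries that correct it are associative only up to a phase. These phases form a $3$-cocycle, whose class is called the \textit{anomaly}. The precise notion is the following \cite[Definition 1.1]{CJ}.

\begin{defn}\label{def}
Given a group $G$ and $\omega\in Z^{3}(G,\T)$, an \textit{$\omega$-anomalous action} on a C*-algebra $B$ consists of $*$-automorphisms $\alpha_{g}$ of $B$ and unitary multipliers $m_{g,h}$ of $B$ such that for all $g,h,k\in G$,
\begin{enumerate}
\item $\Ad(m_{g,h})\,\alpha_{g}\alpha_{h}=\alpha_{gh}$,
\item $m_{g,hk}\,\alpha_{g}(m_{h,k})=\omega(g,h,k)\,m_{gh,k}\,m_{g,h}$.
\end{enumerate}
\end{defn}

The problem of realizing a prescribed cocycle goes back to Eilenberg and MacLane \cite{EM} for groups, and to V.~Jones \cite{VJ} for the hyperfinite $\mathrm{II}_{1}$ factor. C.~Jones \cite{CJ} adapted these methods to C*-algebras arising in topology and coarse geometry, and his construction was later applied to UHF algebras in \cite{EGP}. The main existence theorem of \cite{CJ} concerns stabilizations $C(M)\otimes\K$, where $M$ is a manifold and $\K$ denotes the compact operators on a separable infinite dimensional Hilbert space. We prove it in the following stronger form.

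\begin{thm}[cf.\ {\cite[Theorem 1.3]{CJ}}]\label{main}
Let $G$ be a finite group.
\begin{enumerate}
\item For each $n\ge 2$ there is a closed connected $n$-manifold $M$ such that both $C(M)$ and $C(M)\otimes\K$ admit an $\omega$-anomalous action of $G$ for every $\omega\in Z^{3}(G,\T)$.
\item For each $n\ge 4$ there is a closed simply connected $n$-manifold $M$ such that $C(M)\otimes\K$ admits an $\omega$-anomalous action of $G$ for every $\omega\in Z^{3}(G,\T)$. In particular, $H^{1}(M,\mathbb{Z})=0$.
\end{enumerate}
\end{thm}

The proof in \cite{CJ} has four steps. Dimension shifting gives a finite extension of $G$ on which $\omega$ is the coboundary of a cochain that is trivial on the kernel. A long cochain computation turns such data into anomalous actions on crossed products by the kernel. The extension is then made to act freely on a manifold. Finally, a theorem of Green and a stable isomorphism identify the stabilized crossed product with $C(M)\otimes\K$.

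We keep only the third step, and apply it to $G$ itself. The rest is replaced by one observation. If an anomalous action on $\K$-valued functions covers an action of $G$ on the base space, then the two axioms can be solved for its data at a point $xg$ in terms of its data at $x$. The solution is an honest action of $G$ on the space $Y$ of all possible data at a point, so equivariant maps into $Y$ produce anomalous actions. Since $Y$ is simply connected, such maps are easy to find.

The idea of letting the axioms define the action is due to Eilenberg and MacLane \cite[\S\S7--9]{EM}, who let $G$ act up to inner automorphisms on a group built freely from symbols $[g,h]$. Tachikawa \cite[Section 2.7]{Ta} uses an abelian version to construct extensions that trivialize $\omega$. Our space $Y$ is a topological counterpart of their construction. For a general homotopical treatment of lifting obstructions through unitary and automorphism groups, see \cite{GIP}. The manifolds we use are standard, and come from the same constructions as those in \cite[Sections 4.1 and 4.2]{CJ}.

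The other existence theorem of \cite{CJ} follows from the case of a single orbit.

\begin{thm}[cf.\ {\cite[Theorem 1.5]{CJ}}]\label{roe}
There is a discrete metric space $X$ with bounded geometry and property $A$ whose Roe corona $C^{*}(X)/\K$ admits an $\omega$-anomalous action of $G$ for every finite group $G$ and every $\omega\in Z^{3}(G,\T)$.
\end{thm}

Section \ref{background} fixes conventions and Section \ref{construction} constructs $Y$. Theorem \ref{main} is proved in Section \ref{topology} and Theorem \ref{roe} in Section \ref{coarse}. We use no result of \cite{CJ} in the proofs.

\section{Background and conventions.}\label{background}

\subsection{Cocycles.}

Throughout, $G$ is a finite group with unit $e$, and $G$ acts on spaces on the right. As in \cite{CJ}, cocycles are normalized. Thus $\omega\in Z^{3}(G,\T)$ equals $1$ whenever one of its arguments is $e$, and
\begin{equation}\label{cocycle}
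\omega(h,k,l)\,\omega(g,h,kl)^{-1}\,\omega(g,hk,l)\,\omega(g,h,k)=\omega(gh,k,l).
\end{equation}

\subsection{Unitary groups.}

Let $H$ be either $\mathbb{C}$ or $L^{2}[0,1]$. Let $U$ be its unitary group, which is a topological group in the strong operator topology. Let $P=U/\T$, and identify the class of $u$ with the automorphism $\Ad(u)$ of $B(H)$. The actions of $P$ on $U$ and on $\K(H)$ are jointly continuous. For $X$ compact Hausdorff, a continuous map $X\to U$ is a unitary multiplier of $C(X,\K(H))=C(X)\otimes\K(H)$.

The next fact is classical, and we include its proof. The contraction is that of Dixmier and Douady \cite{DD}.

\begin{lem}\label{unitary}
The groups $U$ and $P$ are path connected. If $H=L^{2}[0,1]$, they are simply connected.
\end{lem}

\begin{proof}
For $H=\mathbb{C}$ they are a circle and a point. Let $H=L^{2}[0,1]$. For $0<t\le 1$, let $V_{t}$ be the isometry onto $L^{2}[0,t]\subseteq H$ given by $(V_{t}\xi)(s)=t^{-1/2}\xi(s/t)$ for $s\le t$. Both $V_{t}$ and $V_{t}^{*}$ are strongly continuous in $t$, and $V_{t}^{*}\to 0$ strongly as $t\to0$. Hence $(t,u)\mapsto 1+V_{t}(u-1)V_{t}^{*}$, extended by $1$ at $t=0$, contracts $U$.

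The quotient $U\to P$ is a principal $\T$-bundle: where $\langle u\xi,\eta\rangle\ne0$, a local section is given by the representative with $\langle u\xi,\eta\rangle>0$. Its total space is contractible and its fiber is connected, so $P$ is simply connected.
\end{proof}

\section{Anomalous actions from equivariant maps.}\label{construction}

\begin{thm}\label{target}
For each $\omega\in Z^{3}(G,\T)$ there is a path connected $G$-space $Y$, simply connected if $H=L^{2}[0,1]$, with the following property. If a compact Hausdorff $G$-space $X$ admits a continuous equivariant map to $Y$, then $C(X)\otimes\K(H)$ admits an $\omega$-anomalous action of $G$.
\end{thm}

Let $Y$ be the space of families $y=(\theta,u)$ of elements $\theta_{g}\in P$ and $u_{g,h}\in U$, indexed by $g,h\in G$, with $\theta_{e}=\id$ and $u_{e,g}=u_{g,e}=1$. Thus
$$Y=P^{N}\times U^{N^{2}},\qquad N=|G|-1,$$
and $Y$ has the stated connectivity by Lemma \ref{unitary}. For $g\in G$, define $y^{g}=(\theta^{g},u^{g})$ by
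\begin{align}
\theta^{g}_{h}&:=\theta_{g}^{-1}\,\Ad(u_{g,h}^{*})\,\theta_{gh},\label{theta}\\
u^{g}_{h,k}&:=\omega(g,h,k)\;\theta_{g}^{-1}\big(u_{g,hk}^{*}\,u_{gh,k}\,u_{g,h}\big).\label{u}
\end{align}
These are the two axioms of Definition \ref{def}, solved for the terms to which $\alpha_{g}$ is applied.

\begin{lem}\label{action}
The maps $y\mapsto y^{g}$ define a continuous right action of $G$ on $Y$.
\end{lem}

\begin{proof}
The formulas are continuous in $y$. The normalizations of $\omega$ and $y$ give $y^{g}\in Y$ and $y^{e}=y$. It remains to show $(y^{g})^{h}=y^{gh}$. By \eqref{theta},
$$(\theta^{g}_{h})^{-1}\theta_{g}^{-1}=\theta_{gh}^{-1}\Ad(u_{g,h}).$$
Using this in the third equality, we get
\begin{align*}
(\theta^{g})^{h}_{k}&=(\theta^{g}_{h})^{-1}\Ad\big((u^{g}_{h,k})^{*}\big)\,\theta^{g}_{hk}\\
&=(\theta^{g}_{h})^{-1}\theta_{g}^{-1}\Ad\big(u_{g,h}^{*}u_{gh,k}^{*}u_{g,hk}\cdot u_{g,hk}^{*}\big)\,\theta_{ghk}\\
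&=\theta_{gh}^{-1}\Ad(u_{gh,k}^{*})\,\theta_{ghk}\;=\;\theta^{gh}_{k}.
\end{align*}
For the unitaries, the four scalars that appear multiply to $\omega(gh,k,l)$ by \eqref{cocycle}, and the product telescopes:
\begin{align*}
(u^{g})^{h}_{k,l}&=\omega(h,k,l)\;(\theta^{g}_{h})^{-1}\big((u^{g}_{h,kl})^{*}\,u^{g}_{hk,l}\,u^{g}_{h,k}\big)\\
&=\omega(gh,k,l)\;(\theta^{g}_{h})^{-1}\theta_{g}^{-1}\big(u_{g,h}^{*}u_{gh,kl}^{*}u_{g,hkl}\cdot u_{g,hkl}^{*}u_{ghk,l}u_{g,hk}\cdot u_{g,hk}^{*}u_{gh,k}u_{g,h}\big)\\
&=\omega(gh,k,l)\;\theta_{gh}^{-1}\big(u_{gh,kl}^{*}\,u_{ghk,l}\,u_{gh,k}\big)\;=\;u^{gh}_{k,l}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{target}]
Write the equivariant map as $x\mapsto(\theta(x),u(x))$. Define $*$-automorphisms and unitary multipliers of $C(X,\K(H))$ by
$$(\alpha_{g}f)(x):=\theta_{g}(x)\big(f(xg)\big),\qquad m_{g,h}(x):=u_{g,h}(x).$$
The extension of $\alpha_{g}$ to multipliers is given by the same formula. Equivariance means that $\theta_{h}(xg)=\theta^{g}_{h}(x)$ and $u_{h,k}(xg)=u^{g}_{h,k}(x)$. Evaluated at $x$, the two axioms of Definition \ref{def} therefore read
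$$\Ad(u_{g,h})\,\theta_{g}\,\theta^{g}_{h}=\theta_{gh},\qquad u_{g,hk}\,\theta_{g}(u^{g}_{h,k})=\omega(g,h,k)\,u_{gh,k}\,u_{g,h}.$$
These are \eqref{theta} and \eqref{u}.
\end{proof}

\section{Anomalies over manifolds.}\label{topology}

\subsection{Manifolds with free actions.}

The following lemma is elementary topology and does not involve $\omega$. Here $0$-connected means non-empty and path connected, and $1$-connected means simply connected. For handle decompositions, see \cite[Chapters VI and VII]{Ko}.

\begin{lem}\label{manifold}
Let $d\in\{1,2\}$ and $n\ge 2d$. There is a closed $(d-1)$-connected $n$-manifold $M$ with a free $G$-action which admits a continuous equivariant map to every $(d-1)$-connected $G$-space $Y$.
\end{lem}

\begin{proof}
Fix a finite presentation of $G$. Attach one $1$-handle for each generator to the $(n+1)$-ball, keeping the result orientable. If $d=2$, also attach one $2$-handle for each relator. This is possible because $n\ge4$: the boundary is a connected sum of copies of $S^{1}\times S^{n-1}$ with fundamental group free on the generators, so the relators are represented by disjoint embedded circles, whose normal bundles are trivial by orientability.

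Call the resulting manifold $W$. Shrinking handles to their cores gives a homotopy equivalence $W\to Z$, where $Z$ is a CW-complex of dimension at most $d$. There is a surjection $\pi_{1}(W)\to G$, which is an isomorphism if $d=2$. Let $\widetilde{W}$ and $\widetilde{Z}$ be the corresponding $G$-covers. Then $\widetilde{W}$ is compact and $(d-1)$-connected. Set $M:=\partial\widetilde{W}$.

The handles of $W$ lift to $\widetilde{W}$. Read backwards from the boundary, a $k$-handle is an $(n+1-k)$-handle. So up to homotopy, $\widetilde{W}$ is obtained from $M$ by attaching cells of dimension at least $n+1-d\ge d+1$. Such cells do not change $\pi_{i}$ for $i<d$, and hence $M$ is $(d-1)$-connected.

The map $W\to Z$ lifts to an equivariant map $\widetilde{W}\to\widetilde{Z}$, so it suffices to map $\widetilde{Z}$ equivariantly to $Y$. Since $G$ permutes the cells of $\widetilde{Z}$ freely, we may proceed one skeleton at a time, defining the map on one cell in each orbit and then translating. Vertices can be sent anywhere. The map extends over edges because $Y$ is path connected, and over $2$-cells, which occur only if $d=2$, because $Y$ is then simply connected.
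\end{proof}

\subsection{Proof of Theorem \ref{main}.}

For the first statement, take $M$ from Lemma \ref{manifold} with $d=1$. For every $\omega$ and either choice of $H$, the space $Y$ of Theorem \ref{target} is path connected, so $M$ maps equivariantly to it. This gives $\omega$-anomalous actions on $C(M)$ and on $C(M)\otimes\K$.

For the second statement, take $M$ from Lemma \ref{manifold} with $d=2$, and let $H=L^{2}[0,1]$. For every $\omega$ the space $Y$ is simply connected, so $M$ maps equivariantly to it, and Theorem \ref{target} applies again. Finally, $H^{1}(M,\mathbb{Z})=\operatorname{Hom}(\pi_{1}(M),\mathbb{Z})=0$. \qed

\begin{rem}
If $[\omega]\ne1$, the no-go theorem \cite[Theorem 1.2]{CJ} shows that $\K$ cannot be omitted from the second statement. It also shows that this statement fails for $n=3$, since a closed simply connected $3$-manifold is a homology sphere.
\end{rem}

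\section{Anomalies on a Roe corona.}\label{coarse}

Let $X$ be a discrete metric space with bounded geometry, and let $H=L^{2}[0,1]$. View operators on $\ell^{2}(X,H)$ as $X\times X$ matrices. The Roe algebra $C^{*}(X)$ is the norm closure of the bounded operators whose entries are compact and vanish beyond some finite distance from the diagonal. The Roe corona is its quotient by the compact operators on $\ell^{2}(X,H)$. As in the wedge construction of \cite[Section 5.1]{CJ}, we reduce to the action of $G$ on itself.

\begin{proof}[Proof of Theorem \ref{roe}]
Let $X=\{1,4,9,16,\dots\}\subseteq\mathbb{R}$, which has bounded geometry. For each $R>0$, the set $F_{R}$ of points within distance $R$ of another point is finite. Put $A_{x}=F_{R}$ for $x\in F_{R}$ and $A_{x}=\{x\}$ otherwise. These sets are uniformly bounded, $x\in A_{x}$, and $A_{x}=A_{x'}$ whenever $|x-x'|\le R$. Hence $X$ has property $A$.

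Finiteness of $F_{R}$ also shows that each operator generating $C^{*}(X)$ has only finitely many non-zero off-diagonal entries. So $C^{*}(X)$ is the sum of the diagonal algebra $\ell^{\infty}(X,\K)$ and the compact operators, and its corona is
$$Q\cong\ell^{\infty}(X,\K)/c_{0}(X,\K).$$
A bijection of sets $X\cong G\times X$ now gives $Q\cong C(G)\otimes Q$. Apply Theorem \ref{target} with the Hilbert space $\mathbb{C}$ to any orbit map $G\to Y$, $g\mapsto y^{g}$. This gives an $\omega$-anomalous action $(\alpha_{g},m_{g,h})$ on $C(G)$, and $(\alpha_{g}\otimes\id,\,m_{g,h}\otimes1)$ is then an $\omega$-anomalous action on $C(G)\otimes Q\cong Q$.
\end{proof}

\end{document}
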